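\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\supp}{{\rm supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}[theorem]{Remark}

\begin{document}

\title{On the depth of non-standard subgroups of almost simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness has bounded the depth of a point stabilizer in a non-standard almost
simple primitive group. His proof combines the four base size theorems that
settle Cameron's conjecture with machine calculations of inclusion matrices.
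We prove the same statement with less input. For alternating socle, a short
argument with commutators and one hook character replaces the base size
theorem, and the classification of finite simple groups is not needed. All the
machine calculations in the deduction are replaced by arguments with small
point stabilizers. For sporadic socle and socle of Lie type we still rely on
the base size theorems.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $H$ be a subgroup of a finite group $G$. Following Boltje, Danz and
K\"ulshammer \cite{BDK}, we write $d_G(H)$ for the \emph{depth} of $H$ in $G$,
that is, the minimal depth of the ring extension
$\mathbb{C}H \subseteq \mathbb{C}G$. Burciu, Kadison and K\"ulshammer \cite{BKK}
expressed this number in terms of induction and restriction of characters (see
Section \ref{ss:depth}). They also showed that if $H$ is core-free, then
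\begin{equation}\label{e:base}
d_G(H) \leqs 2b(G,H)-1.
\end{equation}
Here the \emph{base size} $b(G,H)$ is the least number of points of $G/H$ whose
pointwise stabilizer is trivial.

Now let $G$ be almost simple with socle $G_0$, acting primitively on
$\Omega = G/H$. The action is \emph{standard} if $G_0=A_n$ and $\Omega$ is an
orbit of subsets or partitions of $\{1,\ldots,n\}$, or if $G_0$ is classical
and the action is a subspace action; we follow \cite[Definition 1.1]{B07} for
the details. Cameron conjectured that $b(G,H) \leqs 7$ in every other case.
Liebeck and Shalev \cite{LSh} obtained a constant bound, and the conjecture was
proved in \cite{B07,BGS,BLS,BOW}. From these four papers, \eqref{e:base} and
calculations in \textsf{GAP} and {\sc Magma}, Burness deduced the following
result \cite[Theorem 1]{Bur}.

\begin{theorem}\label{t:main}
Suppose that $G$ is almost simple with socle $G_0$, and that its action on
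$G/H$ is faithful, primitive and non-standard. Put $d = d_G(H)$.
\begin{itemize}
\item[{\rm (i)}] For alternating $G_0$ we have $d \leqs 9$, and $d=9$ precisely
when $G = S_6$ and $H \cong S_5$ is primitive.
\item[{\rm (ii)}] For sporadic $G_0$ we have $d \leqs 11$, and $d=11$ precisely
when $(G,H) = ({\rm M}_{24},{\rm M}_{23})$.
\item[{\rm (iii)}] For classical $G_0$ we have $d \leqs 7$, and $d=7$ when
$(G,H) = ({\rm U}_6(2).2,{\rm U}_4(3).2^2)$.
\item[{\rm (iv)}] For exceptional $G_0$ of Lie type we have $d \leqs 11$.
\end{itemize}
\end{theorem}

We give a proof of Theorem \ref{t:main} that uses no result from \cite{Bur}.
The main new ingredient is the next theorem, which does not assume primitivity.
The \emph{minimal degree} $\mu(H)$ of a nontrivial permutation group $H$ is the
least number of points moved by a nonidentity element.

\begin{theorem}\label{t:mu}
Let $G = S_n$ or $A_n$ with $n \geqs 19$, and let $H$ be a nontrivial subgroup
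with $\mu(H) \geqs 10$. Then $d_G(H) \leqs 7$.
\end{theorem}

\begin{remk}\label{r:scope}
We state what has been simplified and what has not.
\begin{itemize}
\item[(a)] In \cite{Bur}, part (i) is derived from \cite{BGS}, which depends on
the classification of finite simple groups and on computation. Here it follows
from Theorem \ref{t:mu} and from facts about primitive groups of small degree
or small minimal degree that predate the classification. We do not recover the
sharper base size information in \cite{BGS}.

\item[(b)] In parts (ii) and (iii), the known base sizes leave six pairs
$(G,H)$ undecided. In \cite{Bur} their inclusion matrices are computed by
machine. We treat them by hand: three reduce to the projective plane of order
$4$, and three to linear algebra in $\mathbb{F}_3^6$.

\item[(c)] The simplification is only partial. Outside these six pairs, the
upper bounds in (ii)--(iv) come from \eqref{e:base} and the base size theorems
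of \cite{B07,BLS,BOW}, as they do in \cite{Bur}. Those theorems carry most of
the difficulty in these parts, and we have not been able to avoid them. In
particular, nothing is new in part (iv). Some of the results we quote were
themselves obtained with computer assistance.
\end{itemize}
\end{remk}

\begin{remk}\label{r:credit}
Our use of commutators, and the construction of two disjoint bases in Lemma
\ref{l:bochert}, adapt Bochert's classical argument \cite{Boc}. We then show
that a single hook character occurs in $1_H^G \cdot \alpha^G$ for every
$\alpha \in \Irr(H)$. This step uses results of Swanson \cite{Swa} and Sundaram
\cite{Sun} on the conjugation action of symmetric groups. The Steinberg
character plays a comparable role for tensor products in \cite{HSTZ}.
\end{remk}

Section \ref{s:prel} contains preliminaries. Theorem \ref{t:mu} and part (i) of
Theorem \ref{t:main} are proved in Section \ref{s:alt}, parts (iii) and (iv) in
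Section \ref{s:lie}, and part (ii) in Section \ref{s:spor}.

\section{Preliminaries}\label{s:prel}

\subsection{Depth}\label{ss:depth}

Let $H$ be a nontrivial core-free subgroup of $G$, and put $\Omega = G/H$ and
$\pi = 1_H^G$. Let $M$ be the matrix $(\la \alpha^G,\chi\ra)$, where
$\alpha \in \Irr(H)$ and $\chi \in \Irr(G)$, and let $M^{(j)}$ be the product
$MM^TMM^T\cdots$ with $j$ factors. By \cite[Section 3]{BKK}, for $d \geqs 3$ we
have $d_G(H) \leqs d$ if and only if $M^{(d+1)} \leqs eM^{(d-1)}$ entrywise for
some $e>0$.

For $\omega \in \Omega$, let $\alpha_\omega$ be the character of $G_\omega$
obtained from $\alpha$ by conjugation in $G$. A \emph{$t$-point stabilizer} is
a group $G_{\omega_1,\ldots,\omega_t}$, where repeated points are allowed. We
write $\la \; , \, \ra_K$ for the inner product of the restrictions to $K$.

\begin{lem}\label{l:depth}
Let $t \geqs 2$.
\begin{itemize}
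\item[{\rm (i)}] $d_G(H) \leqs 2t$ if and only if, for all $\alpha \in \Irr(H)$
and $\chi \in \Irr(G)$, some $K = G_{\omega_1,\ldots,\omega_t}$ satisfies
$\la \alpha_{\omega_1},\chi \ra_K \ne 0$.
\item[{\rm (ii)}] $d_G(H) \leqs 2t-1$ if and only if, for all
$\alpha,\beta \in \Irr(H)$, some $K = G_{\omega_1,\ldots,\omega_t}$ satisfies
$\la \alpha_{\omega_1},\beta_{\omega_t} \ra_K \ne 0$.
\item[{\rm (iii)}] If some $\chi \in \Irr(G)$ is a constituent of
$\pi\alpha^G$ for every $\alpha \in \Irr(H)$, then $d_G(H) \leqs 7$.
\end{itemize}
\end{lem}

\begin{proof}
Restricting to $H$ and inducing back to $G$ is multiplication by $\pi$. So the
entries of $M^{(2t-1)}$ and $M^{(2t-2)}$ are $\la \pi^{t-1}\alpha^G,\chi\ra$
and $\la \pi^{t-2}\alpha^G,\beta^G\ra$, respectively. By Mackey's formula,
these are the sums, over the $G$-orbits on $\Omega^t$, of the inner products in
(i) and (ii). Since $G$ is faithful on $\Omega$, it follows that $M^{(j)}>0$
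for all large $j$.

If $M^{(d+1)} \leqs eM^{(d-1)}$, then $M^{(d-1+2j)} \leqs e^jM^{(d-1)}$ for all
$j$, which forces $M^{(d-1)}>0$. The converse is clear. Thus $d_G(H) \leqs d$
if and only if $M^{(d-1)}>0$, giving (i) and (ii). In (iii), the entries of
$M^{(6)}$ are $\la \pi\alpha^G,\pi\beta^G\ra>0$.
\end{proof}

Taking $K=1$ in (ii) gives \eqref{e:base}. The next two lemmas let us use
stabilizers that are small but nontrivial.

\begin{lem}\label{l:two}
Let $X$ be a finite group with centre $Z$ such that $X'$ is quasisimple and
$X/Z$ is almost simple. Suppose $K \leqs X$, $|K| \leqs 2$ and $K \cap Z = 1$.
If $\alpha \in \Irr(X)$ is nonlinear, then $\alpha_K$ contains every
irreducible character of $K$.
\end{lem}

\begin{proof}
Otherwise the involution in $K$ acts as a scalar. The elements acting as
scalars then form a normal subgroup not contained in $Z$, and such a subgroup
contains $X'$. As $X'$ is perfect, it acts trivially, so $\alpha$ is linear.
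\end{proof}

\begin{lem}\label{l:l34}
If $K \leqs {\rm L}_3(4)$ has order dividing $12$, then
$\la \psi,1\ra_K \ne 0$ for every character $\psi$ of ${\rm L}_3(4)$.
\end{lem}

\begin{proof}
Each nonidentity $x \in K$ has order $2$, $3$ or $4$. The character table
\cite{Atlas} shows that $\psi(x) \geqs -\psi(1)/15$ for such $x$. Hence
$\sum_{x \in K}\psi(x) \geqs (1-11/15)\psi(1)>0$.
\end{proof}

\subsection{Bases}\label{ss:bases}

A quadruple of points that is not a base is fixed by an element of prime order.
So, as in \cite{LSh}, we have $b(G,H) \leqs 4$ whenever
\begin{equation}\label{e:count}
\sum_{C} |C \cap H|^4/|C|^3 < 1,
\end{equation}
where $C$ runs over the classes of elements of prime order in $G$. The base
size theorems mentioned in Remark \ref{r:scope}(c) are as follows. They are not
used in Section \ref{s:alt}.

\begin{thm}[\cite{B07,BLS,BOW}]\label{t:bases}
Let $G$, $G_0$ and $H$ be as in Theorem \ref{t:main}.
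\begin{itemize}
\item[{\rm (i)}] If $G_0$ is classical, then $b(G,H) \leqs 4$ unless
$(G,H) = ({\rm U}_6(2).2,{\rm U}_4(3).2^2)$.
\item[{\rm (ii)}] If $G_0$ is exceptional of Lie type, then $b(G,H) \leqs 6$.
\item[{\rm (iii)}] If $G_0$ is sporadic, then $b(G,H) \leqs 5$ unless $(G,H)$
is one of
\begin{gather*}
({\rm M}_{23},{\rm M}_{22}),\quad ({\rm M}_{24},{\rm M}_{23}),\quad
({\rm Co}_3,{\rm McL}.2),\\
({\rm Co}_2,{\rm U}_6(2).2),\quad ({\rm Fi}_{22}.2,2.{\rm U}_6(2).2).
\end{gather*}
\end{itemize}
\end{thm}

\section{Alternating groups: Proof of Theorems \ref{t:mu} and \ref{t:main}(i)}
\label{s:alt}

In this section, a \emph{base for $H \leqs S_n$} is a subset of
$\{1,\ldots,n\}$ with trivial pointwise stabilizer in $H$. We call a subset
\emph{free} if it contains the support of no nonidentity element of $H$, that
is, if its complement is a base. For $g \in S_n$ with support $S$, we have
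\begin{equation}\label{e:comm}
x \in H \cap H^g \text{ and } S \cup S^x \text{ free}
\quad \Longrightarrow \quad xg=gx.
\end{equation}
Indeed, $g^xg^{-1} = x^{-1}(gxg^{-1})$ lies in $H$ and is supported in
$S \cup S^x$.

\subsection{Proof of Theorem \ref{t:mu}}

\begin{lem}\label{l:bochert}
If $1 \ne H \leqs S_n$ and $\mu(H) \geqs 10$, then there are a base $A$ for $H$
and a point $c \notin A$ such that $|A| \geqs n/2$ and $A \cup \{c\}$ is free.
\end{lem}

\begin{proof}
Suppose $x,y \in H$ and $I = \supp(x) \cap \supp(y)$ has size at most $3$. The
commutator $[x,y]$ is supported in $I \cup I^x \cup I^y$, so it is trivial.
Hence $x$ preserves both supports, and $I$ is $x$-invariant.

Let $B$ be a minimal base. For each $b \in B$, choose $1 \ne x_b \in H$ fixing
$B \setminus \{b\}$ pointwise, so that $x_b$ moves $b$. If some $y \in H$
supported in $B$ moved $b$, then $\supp(x_b) \cap \supp(y) = \{b\}$ would be
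$x_b$-invariant. Thus $B$ is free.

Fix $b \in B$ and put $x=x_b$. Choose $a \in \supp(x) \setminus \{b,b^x\}$ and
$c \in \supp(x) \setminus \{b,b^x,a,a^x\}$. Then $a,c \notin B$, and no
nonempty subset of $\{b,a,c\}$ is $x$-invariant. A nonidentity $y \in H$
supported in $B \cup \{a,c\}$ would move $a$ or $c$, making
$\supp(x) \cap \supp(y)$ such a subset. So $B \cup \{a,c\}$ is free, and
\[
\{1,\ldots,n\} = B \sqcup \{a,c\} \sqcup B'
\]
where $B$ and $B'$ are both bases. Let $A$ be the union of $\{a\}$ with the
larger of the two.
\end{proof}

\begin{lem}\label{l:conj}
If $m \geqs 10$, then each $\psi \in \Irr(S_m)$ occurs in the permutation
character of $S_m$ on some conjugacy class of even fixed-point-free
permutations.
\end{lem}

\begin{proof}
Sundaram \cite{Sun} proved that for $m \ne 4,8$, every irreducible character
occurs for a class whose cycle type has at least two parts, all odd and
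distinct. So for even $m$ we may take the type $(m-3,3)$.

For odd $m$, the main theorem of \cite{Swa} shows that every irreducible
character occurs for the class of $m$-cycles, except those labelled $(m-1,1)$
and $(2,1^{m-2})$. The first occurs for the type $(m-4,2,2)$, since the
centralizer is intransitive. The second is the product of the first with the
sign character, and we take the type $(m-6,3,3)$. Here the centralizer acts by
the sign character on the difference of the characteristic vectors of the two
$3$-cycles, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mu}]
Take $A$ and $c$ from Lemma \ref{l:bochert}, and put $m = |A| \geqs 10$. Let
$V$ be the permutation module for $G$ with basis $e_1,\ldots,e_n$, let $W$ be
its sum-zero submodule, and let $\chi$ be the character of $\Lambda^mW$. This
is the Specht module of shape $(n-m,1^m)$. The shape is not self-conjugate
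since $2m \geqs n$, so $\chi \in \Irr(G)$. Fix $\alpha \in \Irr(H)$. By Lemma
\ref{l:depth}(iii), it is enough to show that $\chi$ occurs in $\pi\alpha^G$.

Let $R$ be the setwise stabilizer of $A$ in $H$. Since $A$ is a base, we may
regard $R$ as a subgroup of $\Sym(A)$. Let $\varepsilon$ be the sign character
of $\Sym(A)$ and let $\theta$ be an irreducible constituent of
$\varepsilon_R\alpha_R$. Apply Lemma \ref{l:conj} to a constituent of
$\theta^{\Sym(A)}$. We find that $\theta$ occurs in the permutation character
of $R$ on a class of even fixed-point-free elements of $\Sym(A)$. So for some
$g$ in this class, the group $Z = C_R(g)$ satisfies
\[
\la \alpha,\varepsilon \ra_Z \ne 0.
\]

View $g$ as an element of $A_n$ with support $A$, and set $L = H \cap H^g$, a
$2$-point stabilizer for $G$ on $G/H$. Clearly $Z \leqs L$. As $A \cup \{c\}$
is free, \eqref{e:comm} gives
\begin{equation}\label{e:near}
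\{x \in L \,:\, A^x \subseteq A \cup \{c\}\} = Z.
\end{equation}

The space $\Lambda^mV$ has a basis of wedge products $e_S$, indexed by the
$m$-subsets $S$, and $L$ permutes this basis up to sign. The span $U$ of the
$e_{A^x}$ with $x \in L$ affords $(\varepsilon_Z)^L$, and the coordinate
projection $\Lambda^mV \to U$ is $L$-equivariant. The vector
\[
\bigwedge_{a \in A}(e_a-e_c) \in \Lambda^mW
\]
is a signed sum of the $e_S$ with $S \subset A \cup \{c\}$. By \eqref{e:near}
it projects to $\pm e_A$, which generates $U$. Thus $U$ is a quotient of
$\Lambda^mW$ as an $L$-module, and
\[
\la \pi\alpha^G,\chi \ra \geqs \la \alpha,\chi \ra_L
\geqs \la \alpha,\varepsilon \ra_Z > 0. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(i)}

Suppose first that $G = S_n$ or $A_n$. Then $H$ is primitive on
$\{1,\ldots,n\}$ and does not contain $A_n$. We use Sims's list of the
primitive groups of degree at most $20$ \cite{Sims}, and the following
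classical fact:
\begin{center}
\emph{a primitive group of degree $n \geqs 17$ not containing $A_n$ has minimal
degree at least $10$.}
\end{center}
This is part of the determination by Jordan and Manning of the primitive groups
of small minimal degree; see \cite[Section 15]{Wie}. (A modern route, which
does use the classification, is the bound $\mu \geqs 2(\sqrt{n}-1)$ of
\cite{LS} together with the tables of primitive groups of degree at most $30$.)

For $n \geqs 19$ we may therefore apply Theorem \ref{t:mu}. In the remaining
cases we show that $b(G,H) \leqs 4$, and hence $d_G(H) \leqs 7$, with one
exception.

\medskip

\noindent \emph{Case 1. $11 \leqs n \leqs 18$.}
By \cite{Sims}, $H$ lies in one of
\[
{\rm AGL}_1(p) \; (p = 11,13,17), \quad
{\rm P\Gamma L}_2(q) \; (q = 11,13,16,17),
\]
${\rm M}_{11}$, ${\rm M}_{12}$, ${\rm L}_3(3)$, ${\rm L}_4(2)$ or
${\rm AGL}_4(2)$, in its natural action. So $\mu(H) \geqs 8$ and $H$ has a base
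of size at most $5$, which we enlarge to $\{a_1,\ldots,a_7\}$. By
\eqref{e:comm}, an element lying in $H$ and in its conjugates by
\[
(a_1\,a_2\,a_3), \quad (a_3\,a_4\,a_5), \quad (a_5\,a_6\,a_7)
\]
commutes with these $3$-cycles. It then fixes every $a_i$, so it is trivial.

\medskip

\noindent \emph{Case 2. $7 \leqs n \leqs 10$.}
As $H$ is maximal in $G$, there are three possibilities.

First, $H = N \cap G$ with $N = {\rm AGL}_1(7)$, ${\rm PGL}_2(7)$,
${\rm AGL}_2(3)$ or ${\rm P\Gamma L}_2(9)$. Here $\mu(N)=6$ and $N$ has a base
$\{a_1,\ldots,a_4\}$, so the argument of Case 1 works with $(a_1\,a_2)$,
$(a_2\,a_3)$ and $(a_3\,a_4)$. Since $N$ contains odd permutations, all
$S_n$-conjugates of $H$ are $G$-conjugates.

Secondly, $(G,H) = (A_7,{\rm L}_3(2))$ or $(A_8,{\rm AGL}_3(2))$. Then $G$ acts
on $G/H$ as a subgroup of ${\rm GL}_4(2)$ acts on nonzero vectors, so
$b(G,H) \leqs 4$.

Thirdly, $(G,H) = (A_9,{\rm P\Gamma L}_2(8))$. The elements of prime order in
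$H$ have cycle types $2^4$, $3^2$, $3^3$ and $7$, and \eqref{e:count} holds
because
\[
\frac{63^4}{945^3}+\frac{168^4}{3360^3}+\frac{56^4}{2240^3}
+\frac{216^4}{25920^3} < \frac{1}{20}.
\]

\medskip

\noindent \emph{Case 3. $n = 5$ or $6$.}
Here $|G:H|=6$. For $n=5$, the group $G$ acts on $G/H$ as ${\rm L}_2(5)$ or
${\rm PGL}_2(5)$ on the projective line, so $b(G,H)=3$. For $n=6$ it acts as
the full alternating or symmetric group. Thus $b(A_6,H) = 4$, while
$b(S_6,H)=5$ and $d_{S_6}(H) \leqs 9$. In the last case, every $4$-point
stabilizer contains an element inducing a transposition on $G/H$, so the sign
character has no trivial constituent on it. Lemma \ref{l:depth}(i) now gives
$d_{S_6}(H)>8$.

\medskip

It remains to consider $G = {\rm PGL}_2(9)$, ${\rm M}_{10}$ and
${\rm P\Gamma L}_2(9)$. By \cite{Atlas}, $H$ is the stabilizer of a point or of
a pair of points of the projective line, or the normalizer of a Sylow
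$5$-subgroup. Let $\zeta$ generate $\mathbb{F}_9^{\times}$. In the first two
cases we have the bases $\infty,0,1,\zeta$ and
$\{\infty,0\},\{\infty,1\},\{\infty,\zeta\}$. In the third,
$H \leqs 2 \times (5{:}4)$ has at most $11$ involutions and $4$ elements of
order $5$, and every nontrivial class of $G$ has size at least $30$. So
\eqref{e:count} holds, as $11^4+4^4<30^3$. Part (i) follows. \qed

\section{Groups of Lie type: Proof of Theorem \ref{t:main}(iii),(iv)}
\label{s:lie}

By Theorem \ref{t:bases} and \eqref{e:base}, we only have to prove that
$d_G(H)=7$ for $G = {\rm U}_6(2).2$ and $H = {\rm U}_4(3).2^2$. We fix these
groups throughout the section.

\subsection{The action on $1408$ points}

Let $V = \mathbb{F}_3^6$ with the standard dot product, which has Witt index
$2$. By \cite{Atlas} we have $H \cong {\rm O}(V)/\{\pm 1\}$, and by
\cite[Section 10.81]{BvM} the orbits of $H$ on $\Omega = G/H$ have lengths $1$,
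$567$ and $840$. Let $\omega_0$ be the fixed point.

A \emph{frame} is the set of $1$-spaces spanned by the vectors of an
orthonormal basis. A \emph{line} is a totally singular $2$-space. A
\emph{marked line} is a line with a partition of its four $1$-spaces into two
pairs.

\begin{lem}\label{l:model}
The orbits of length $567$ and $840$ may be identified with the sets of frames
and of marked lines, respectively.
\end{lem}

\begin{proof}
The only maximal subgroups of $H' = {\rm U}_4(3)$ with index dividing $567$ or
$840$ are the line stabilizers, of index $280$, and the frame stabilizers for
the form and for its negative, of index $567$ \cite{Atlas}. As $|H:H'|=4$, it
follows that $H'$ is transitive on both orbits. The claim for the first orbit
follows, after replacing the form by its (isometric) negative if necessary.

Let $K$ be a point stabilizer in $H$ for the second orbit. Then
$K_0 = K \cap H'$ has index $3$ in $P_0 = P \cap H'$, where $P$ is the
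stabilizer of a line $\ell$. Put $R = O_3(P) = 3^{1+4}$, so that
$P/R \cong ({\rm GL}_2(3) \times D_8)/\{\pm 1\}$. The central involution of the
subgroup ${\rm SL}_2(3)$ of $P_0$ inverts $R/\Phi(R)$, so $R$ has no
$P_0$-invariant subgroup of index $3$. This forces $R \leqs K_0$, and so
$R = O_3(K_0)$ and $K \leqs N_H(R) = P$. Hence $K/R$ is a Sylow $2$-subgroup of
$P/R$, and $K$ is the preimage of a Sylow $2$-subgroup of
${\rm PGL}(\ell) \cong S_4$. This is the stabilizer of a marking of $\ell$.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{p:lower}
We have $d_G(H) \geqs 7$.
\end{prop}

\begin{proof}
We claim that any two points of $\Omega \setminus \{\omega_0\}$ are fixed by a
common reflection. Then the linear character $\det$ of $H$ is nontrivial on
every $G_{\omega_0,\omega,\omega'}$, and the result follows from Lemma
\ref{l:depth}(i) with $\alpha = \det$, $\chi = 1$ and $t=3$.

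A marked line $\ell$ is fixed by the reflection in any nonsingular vector of
$\ell^{\perp}$. A frame is fixed by the reflection in any vector of weight $1$
or $2$ with respect to that frame.

For two lines $\ell$ and $\ell'$, the space $(\ell+\ell')^{\perp}$ has
dimension at least $2$. If it were totally singular, it would be a line
orthogonal to $\ell$ and $\ell'$, and hence equal to both. This is impossible
as $\dim \ell^{\perp} = 4$.

For a frame and a line $\ell$, restrict the six coordinate functions to $\ell$.
As $\ell^*$ has only four $1$-spaces, one of them is zero or two agree up to
sign. So $\ell^{\perp}$ contains a vector of weight $1$ or $2$.

For two frames, write a basis of the second in the coordinates of the first.
Each of the six vectors has weight $1$ or $4$, and we may assume that all have
weight $4$. Their zero sets are six pairs in a $6$-set, so two of them meet.
The corresponding vectors $f,f'$ have supports meeting in $3$ or $4$ positions.
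Since $f \cdot f' = 0$, one of $f \pm f'$ has weight $2$, and it has weight $2$
in the second frame as well.
\end{proof}

\subsection{The upper bound}

Let $\omega_1$ be the standard frame and put $F = G_{\omega_0,\omega_1}$, the
group of signed permutations modulo $\pm 1$. It has three nontrivial linear
characters: the sign $\sigma$ of the underlying permutation, the product $\eta$
of the six signs, and $\det = \sigma\eta$.

\begin{prop}\label{p:four}
The kernel of each linear character of $F$ contains a subgroup of the form
$K = F_{\omega,\omega'}$. Moreover, some subgroup of this form has order at
most $2$.
\end{prop}

\begin{proof}
Put $u = (1,1,1,0,0,0)$ and $u' = (0,0,0,1,1,1)$. Let $\omega$ be the line
$\la u,u'\ra$ with the marking $\{u,u+u' \mid u',u-u'\}$. Its vectors of weight
$3$ are $\pm u$ and $\pm u'$, and it follows that
$F_\omega = (S_3 \times S_3)\la \tau \ra$. Here $S_3 \times S_3$ consists of
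unsigned permutations of the two triples of coordinates, and $\tau$ sends
$(x;y)$ to $(y;-x)$ for $x,y \in \mathbb{F}_3^3$.

\smallskip

\emph{The character $\eta$.} Let $\omega'$ be any marking of
$\la u, (0,0,0,1,1,-1)\ra$. Elements of $F_\omega$ outside $S_3 \times S_3$
send $u$ to $\pm u'$, which is not on this line. So
$K \leqs S_3 \times S_3 \leqs \ker\eta$.

\smallskip

\emph{The character $\det$.} Let $\omega'$ be any marking of the line spanned
by
\[
w = (1,-1,0,1,0,0), \quad w' = (0,0,1,0,1,-1).
\]
Its vectors of weight $3$ are $\pm w$ and $\pm w'$. An element of
$S_3 \times S_3$ preserving the line must therefore fix $w$ and $w'$, so it is
trivial. Thus $|K| \leqs 2$. An involution of $F_\omega$ outside
$S_3 \times S_3$ has the form $(s,s^{-1})\tau$, and its determinant is
$\det\tau = 1$. So $K \leqs \ker\det$.

\smallskip

\emph{The character $\sigma$.} This time we use the lines
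\[
\ell = \la u, (0,1,-1,1,0,0)\ra, \quad
\ell' = \la (1,1,-1,0,0,0),(1,-1,0,0,1,0)\ra.
\]
Label each $1$-space of $\ell$ by the unique coordinate in $\{1,2,3,4\}$ at
which it vanishes. Mark $\ell$ by $\{1,3 \mid 2,4\}$ and mark $\ell'$
arbitrarily. Suppose $x \in F$ fixes both marked lines, and let $s$ be its
underlying permutation. The supports of the lines are $\{1,2,3,4\}$ and
$\{1,2,3,5\}$, so $s \in \Sym\{1,2,3\}$. Hence $x$ preserves $\la u \ra$ and
$\la (1,1,-1,0,0,0) \ra$, which forces $s$ to fix $3$. The transposition
$(1\,2)$ does not preserve the marking of $\ell$, so $s=1$ and
$x \in \ker\sigma$.
\end{proof}

\begin{prop}\label{p:upper}
We have $d_G(H) \leqs 7$.
\end{prop}

\begin{proof}
Let $\alpha,\beta \in \Irr(H)$. We apply Lemma \ref{l:depth}(ii) to a quadruple
$(\omega_0,\omega,\omega',\omega_1)$ from Proposition \ref{p:four}, with
stabilizer $K$. If $\alpha$ and $\beta$ are linear, choose $K$ in the kernel of
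the linear character $\alpha_{\omega_0}\overline{\beta_{\omega_1}}$ of $F$.
Otherwise choose $|K| \leqs 2$ and use Lemma \ref{l:two}. In both cases
$\la \alpha_{\omega_0},\beta_{\omega_1}\ra_K \ne 0$.
\end{proof}

Parts (iii) and (iv) of Theorem \ref{t:main} are now established.

\section{Sporadic groups: Proof of Theorem \ref{t:main}(ii)}\label{s:spor}

By \eqref{e:base}, only the five pairs in Theorem \ref{t:bases}(iii) need
attention. The subgroups and subdegrees quoted below are recorded in
\cite{Atlas} and \cite[Chapter 10]{BvM}.

\begin{prop}\label{p:plane}
The depth is $11$ for $({\rm M}_{24},{\rm M}_{23})$, and at most $9$ for
$({\rm M}_{23},{\rm M}_{22})$ and $({\rm Co}_3,{\rm McL}.2)$.
\end{prop}

\begin{proof}
Suppose that $K = G_{\omega_1,\ldots,\omega_t}$ has order dividing $12$ and
lies in a subgroup $L \cong {\rm L}_3(4)$ of $G_{\omega_1,\omega_t}$. By Lemma
\ref{l:l34}, all characters of $G_{\omega_1}$ and of $G_{\omega_t}$ contain the
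trivial character of $K$. So $d_G(H) \leqs 2t-1$ by Lemma \ref{l:depth}(ii).

In ${\rm M}_{24}$ and ${\rm M}_{23}$, let $L$ be the stabilizer of three points
and of two points, respectively. The other $21$ points form ${\rm PG}(2,4)$,
and three non-collinear points have stabilizer of order
$20160/(21 \cdot 20 \cdot 16) = 3$ in $L$. So we may take $t=6$ and $t=5$,
respectively.

In ${\rm Co}_3$ on $276$ points, there is a triple whose setwise stabilizer is
${\rm Aut}({\rm L}_3(4)) = {\rm L}_3(4){:}D_{12}$, inducing $S_3$ on the
triple. Its pointwise stabilizer $L.2$ corresponds to the centre of $D_{12}$,
so the elements outside $L$ act as dualities of ${\rm PG}(2,4)$. This group has
an orbit of length $105$, which is the set of flags of the plane. Choose flags
$(p,\ell)$ and $(p',\ell')$ with $p' \in \ell$ and $p \notin \ell'$. No duality
fixes both, since it would send the incident pair $p',\ell$ to the non-incident
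pair $\ell',p$. As $L$ is transitive on the $105 \cdot 16$ such pairs of flags,
we obtain a $5$-point stabilizer of order $12$ inside $L$. So we may take
$t=5$.

Finally, the stabilizer of five distinct points in ${\rm M}_{24}$ is
$K = 2^4{:}3$, with $15$ elements of class $2A$ and $32$ of class $3A$. An
irreducible character $\chi$ of degree $45$ takes the values $-3$ and $0$ on
these classes. Hence $\la 1,\chi\ra_K = (45 - 15 \cdot 3)/48 = 0$, and the same
holds for every overgroup of $K$. Lemma \ref{l:depth}(i) shows that the depth
exceeds $10$.
\end{proof}

\begin{prop}\label{p:co2}
The depth is at most $10$ for $({\rm Co}_2,{\rm U}_6(2).2)$ and
$({\rm Fi}_{22}.2,2.{\rm U}_6(2).2)$.
\end{prop}

\begin{proof}
Let $Z = Z(H)$, of order $1$ or $2$. Then $H'$ is quasisimple, $Z \leqs H'$ and
$H/Z \cong {\rm U}_6(2).2$. The subdegrees are $1,891,1408$ and $1,693,2816$,
respectively. Let $\Delta$ be the longest suborbit. In the second case, $Z$ is
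generated by a $3$-transposition and $\Delta$ consists of the
$3$-transpositions that do not commute with it. So in both cases $Z$ is
semiregular on $\Delta$, with $1408$ orbits. The group ${\rm U}_6(2).2$ has a
unique class of subgroups of index $1408$, so it acts on these orbits as in
Section \ref{s:lie}.

Now lift the quadruples of Proposition \ref{p:four} to $\Delta$, and add the
point fixed by $H$. Applying that proposition to the nontrivial linear
character of ${\rm U}_6(2).2$, restricted to $F$, we get a $5$-point stabilizer
$K_1 \leqs H'$. We also get a $5$-point stabilizer $K_2 \leqs H$ with
$|K_2| \leqs 2$ and $K_2 \cap Z=1$.

Let $\alpha \in \Irr(H)$ and $\chi \in \Irr(G)$, and let $\beta$ be an
irreducible constituent of $\chi_H$. If $\alpha$ and $\beta$ are linear, then
both are trivial on $K_1$. Otherwise they share a constituent on $K_2$, by
Lemma \ref{l:two}. Lemma \ref{l:depth}(i) gives $d_G(H) \leqs 10$.
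\end{proof}

These two propositions give part (ii), and with it all of Theorem \ref{t:main}.

\end{document}
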